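\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\half}{\tfrac12}

\title{Nondegeneracy and power concavity of Schur polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the signature of every quadratic partial derivative of a normalized skew Schur polynomial.
For Schur polynomials, we show that each of these Hessians can be bordered by its own diagonal without acquiring a second positive eigenvalue.
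It follows that a positive power of the Kostka numbers, depending only on the number $m$ of variables, is concave along root directions.
Away from the boundary of the weight polytope, the critical exponent is $1/\binom{m-1}{2}$.
\end{abstract}

\maketitle

\section{Introduction}

For partitions $\nu\subseteq\lambda$ and $\mu\in\mathbb N^m$, the \emph{Kostka number} $K_{\lambda/\nu,\mu}$ counts semistandard tableaux of shape $\lambda/\nu$ and weight $\mu$.
It does not change when the entries of $\mu$ are permuted.
The \emph{skew Schur polynomial} and its \emph{normalization} are
\[
s_{\lambda/\nu}(x_1,\ldots,x_m)=\sum_\mu K_{\lambda/\nu,\mu}\,x^\mu
\quad\text{and}\quad
\mathrm N(s_{\lambda/\nu})=\sum_\mu K_{\lambda/\nu,\mu}\,\frac{x^\mu}{\mu!}.
\]
When $\nu$ is empty and $\lambda$ has at most $m$ parts, $K_{\lambda\mu}$ is the multiplicity of the weight $\mu$ in the irreducible representation $\mathrm V(\lambda)$ of $\mathrm{GL}_m(\mathbb C)$.
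This interpretation defines $K_{\lambda\mu}$ for every weakly decreasing $\lambda\in\mathbb Z^m$.

A homogeneous polynomial with nonnegative coefficients is \emph{Lorentzian} if its support is $\mathrm M$-convex and the Hessian of each of its quadratic partial derivatives has at most one positive eigenvalue.
Equivalently, the polynomial and all its partial derivatives are zero or log-concave on the positive orthant \cite[Theorems 2.25 and 2.30]{BH}.
The Hessians to be considered for $\mathrm N(s_{\lambda/\nu})$ are the $m\times m$ matrices
\[
M=M(\lambda/\nu,\kappa),\qquad M_{ij}=K_{\lambda/\nu,\,\kappa+e_i+e_j},
\]
where $\kappa\in\mathbb N^m$ satisfies $|\kappa|=|\lambda/\nu|-2$ and $e_1,\ldots,e_m$ is the standard basis.

Huh, Matherne, M\'esz\'aros, and St.~Dizier proved that $\mathrm N(s_\lambda)$ is Lorentzian by realizing it as the volume polynomial of a projective variety \cite[Theorem 3]{HMMS}.
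Their theorem was extended to skew shapes by Nguyen-Dang \cite{ND} and by Zhang \cite{Zhang}, and to Schubert, key, and Grothendieck polynomials by Nguyen-Dang and Wang \cite{NW}.
We sharpen it in two ways, neither of which holds for volume polynomials in general.
We begin with two consequences.

\begin{theorem}[Continuous]\label{Continuous}
For any $\lambda/\nu$ and any $m$, there is a real number $p>1$ such that
\[
\sum_{\mu\in\mathbb N^m} K_{\lambda/\nu,\mu}^{\,p}\,\frac{x^\mu}{\mu!}
\]
is Lorentzian, and hence zero or log-concave on the positive orthant.
\end{theorem}

For $0<p\le1$, the same conclusion is a formal consequence of the case $p=1$ \cite[Proposition 3.25]{BH}.
No single $p>1$ works for all $m$, see Example \ref{TwoByTwo}.

A \emph{root} is a vector $\alpha=e_i-e_j$ with $i\ne j$.
The Lorentzian property gives $K_{\lambda\mu}^2\ge K_{\lambda,\mu+\alpha}K_{\lambda,\mu-\alpha}$ \cite[Theorem 2]{HMMS}.
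This is the limit as $p\to0$ of the stronger inequality
\begin{equation}\label{Power}
2K_{\lambda\mu}^{\,p}\ \ge\ K_{\lambda,\mu+\alpha}^{\,p}+K_{\lambda,\mu-\alpha}^{\,p},
\end{equation}
which we consider whenever $\alpha$ is a root and both $\mu\pm\alpha$ are weights of $\mathrm V(\lambda)$.
Say that $\mu$ is \emph{$s$-deep} if every vector obtained by adding at most $s$ roots to $\mu$ is a weight of $\mathrm V(\lambda)$.

\begin{theorem}[Discrete]\label{Discrete}
Let $m\ge3$ and $d=\binom{m-1}{2}$.
\begin{enumerate}\itemsep 5pt
\item For $p=1/(2\,m!^2)$, the inequality \eqref{Power} holds for all $\lambda$ and $\mu$.
\item For $0<p<1/d$, there is $s=s(m,p)$ such that \eqref{Power} holds for all $\lambda$ and all $s$-deep $\mu$.
\item For $p>1/d$ and any $s$, it fails for some $\lambda$, some $s$-deep $\mu$, and some $\alpha$.
\end{enumerate}
\end{theorem}

The number $d$ is the dimension of a general Gelfand--Tsetlin polytope of fixed weight.
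By the Brunn--Minkowski theorem, the $d$-th root of the volume of this polytope is a concave function of the weight; see \cite{Okounkov} for asymptotic results of this kind.
Theorem \ref{Discrete} concerns the number of lattice points instead, with steps of a single root and with constants independent of $\lambda$.
We do not know whether \eqref{Power} always holds for $p=1/d$.

Both theorems come from the following statement on the matrices $M$.
When $\nu$ is empty and $\lambda$ has at most $m$ parts, we set
\[
\omega=\sum_{i<j}M_{ij}-\sum_i M_{ii}-\sum_\sigma K_{\sigma\kappa},
\]
where the last sum is over the weakly decreasing $\sigma\in\mathbb Z^m$ of the form $\lambda-e_a-e_{a+1}$ with $\lambda_a=\lambda_{a+1}$.
That sum is empty when $\lambda_1>\cdots>\lambda_m$.

\begin{theorem}\label{Main}
Let $M=M(\lambda/\nu,\kappa)$.
\begin{enumerate}\itemsep 5pt
\item Any set of nonzero, pairwise nonproportional rows of $M$ is linearly independent.
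If the nonzero rows fall into $r\ge1$ proportionality classes, then $M$ has exactly one positive eigenvalue and exactly $r-1$ negative eigenvalues.
\item If $\nu$ is empty and $\lambda$ has at most $m$ parts, then the bordered matrix
\[
\widehat M=\begin{pmatrix}
M_{11}&\cdots&M_{1m}&M_{11}\\
\vdots&&\vdots&\vdots\\
M_{m1}&\cdots&M_{mm}&M_{mm}\\
M_{11}&\cdots&M_{mm}&-\omega
\end{pmatrix}
\]
has at most one positive eigenvalue.
\end{enumerate}
\end{theorem}

For every $m$, there are infinitely many $\lambda$ and $\kappa$ for which the entry $-\omega$ cannot be increased, see Section \ref{SectionCorner}.
Neither part follows from the Hodge index theorem alone.\footnote{The intersection matrix of the ample classes of bidegrees $(1,1)$, $(1,2)$, $(1,3)$ on $\mathbb P^1\times\mathbb P^1$ violates the first part. That of a line and a conic in $\mathbb P^2$ violates the second part for every value of $\omega$.}
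The first part says that all degeneracy of $M$ is visible in its $2\times2$ principal minors.
In particular, it decides when the known inequalities $(-1)^{|I|-1}\det M_I\ge0$ for principal submatrices \cite[Theorem 1.5]{ND} are strict.

\begin{corollary}\label{Minors}
For any $I\subseteq[m]$ with at least two elements,
\[
(-1)^{|I|-1}\det M_I>0\quad\Longleftrightarrow\quad M_{ij}^2>M_{ii}M_{jj}\ \text{ for all distinct $i,j\in I$}.
\]
\end{corollary}

Kernels of such intersection forms were described by Shenfeld and van Handel for mixed volumes of polytopes \cite{SvH23}, and by Hu for supercritical collections of nef classes \cite[Theorem 1.10]{Hu}.
We do not use these results, and Theorem \ref{Main} has no supercriticality hypothesis.
Its proof uses no algebraic geometry and recovers the eigenvalue condition of \cite{HMMS,ND,Zhang} along the way.
A combinatorial proof of that condition for partitions with two columns is in \cite[Section 5.2]{CQ}.

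Here is the idea of the proof.
We let two extra boxes travel through the tableaux of weight $\kappa$, and obtain a two-dimensional complex on which $M$ is the intersection matrix of $m$ divisors.\footnote{Moving one extra box through a tableau appears in the study of Schubert curves by Levinson \cite{Levinson}, which builds on work of Speyer \cite{Speyer}.}
Every vertex carries an explicit quadratic form with one positive eigenvalue.
Solving a Laplace equation on the complex turns these local statements into a global one.
This step is a variant of Cartwright's Hodge index theorem for tropical surfaces \cite{Cartwright}, carried out in the spirit of the Bochner method \cite{SvH19}.
It also shows that a vector in the kernel of $M$ comes from a flow on the complex.
The square of that flow is again a flow, now nonnegative, and we control it by reordering the variables.
For the second part of Theorem \ref{Main}, we add divisors at the corners of $\lambda$ and combine them as prescribed by the operator $\sum_i\partial/\partial x_i$.\footnote{The same operator defines the derived Schur classes of Ross and Toma \cite{RT}.}

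The proofs occupy Section \ref{SectionMain}.
Section \ref{SectionSharp} examines how far the statements can be improved and records two questions.

\section{Normalized Schur polynomials have no hidden degeneracy}\label{SectionMain}

We call a real symmetric bilinear form $B$ \emph{hyperbolic} if it has at most one positive eigenvalue, and we write $B(z)=B(z,z)$.
For hyperbolic $B$,
\begin{equation}\label{Primitive}
\begin{gathered}
B(h)>0\ \text{ and }\ B(z,h)=0\ \Longrightarrow\ B(z)\le0,\\
\text{with equality only if $z\in\ker B$.}
\end{gathered}
\end{equation}
Young diagrams are drawn in English notation.
A \emph{corner} of a partition is a box whose removal leaves a partition.
We fix $\lambda/\nu$, $m\ge1$, and $\kappa\in\mathbb N^m$ with $|\kappa|=|\lambda/\nu|-2$.

\begin{definition}
Let $T$ be a filling of $\lambda/\nu$ with entries from $\{\half,1,\tfrac32,\ldots,m,m+\half\}$ that is weakly increasing along rows and columns.
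For $i\in[m]$, let $T_i$ be the skew shape formed by the entries $i$.
A \emph{cell} is a pair $(T,\eta)$ with $\eta\in\mathbb N^m$ such that
\[
\text{$T_i$ meets at least $\kappa_i+\eta_i$ columns for every $i\in[m]$.}
\]
The \emph{marks} of the cell are the boxes with nonintegral entries, together with $\eta_i$ copies of each $i$.
The \emph{surplus} of $i$ is $|T_i|-\kappa_i-\eta_i$.
\end{definition}

The surpluses are nonnegative, and their sum is $2$ minus the number of marks.
A cell with $0$, $1$, or $2$ marks is called a \emph{vertex}, an \emph{edge}, or a \emph{face}.
A \emph{move at $i$} is one of the following operations, allowed whenever the result is a cell:
\begin{itemize}
\item \emph{raise} one entry $i$ to $i+\half$, a move of sign $+1$;
\item \emph{lower} one entry $i$ to $i-\half$, a move of sign $-1$;
\item \emph{fix} $i$, that is, add $e_i$ to $\eta$, a move of sign $-1$.
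\end{itemize}
A move at $i$ creates a mark and decreases the surplus of $i$ by one.
Whether it is allowed depends only on $T_i$ and $\eta_i$.

We will use a simple property of skew shapes.
In a skew shape without a $2\times2$ square, the top box of a column of length at least two has no left neighbor, and its bottom box has no right neighbor.
The moves at a letter $i$ of surplus one are therefore as follows.
If $T_i$ is a horizontal strip, we may lower the left end of any row, raise the right end of any row, or fix $i$.
Otherwise $T_i$ has exactly one column with two boxes, and we may only lower its top box or raise its bottom box.
In particular, the number $n_g$ of moves from an edge $g$ is positive.

A \emph{path} from a vertex $v$ is a sequence of two moves $v\to g\to f$.
Its \emph{opposite edge} $\bar g$ is obtained by applying the second move directly to $v$.
This is allowed unless the two moves raise adjacent boxes of one $T_i$, or lower adjacent boxes of one $T_i$.
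In those cases we set $\bar g=g$.
In all cases $\sgn(v\to\bar g)=\sgn(g\to f)$.
For real functions $y$ and $z$ on the set of edges, define
\[
B_v(y,z)=\sum_{v\to g\to f}\sgn(v\to g)\,\sgn(g\to f)\,y(g)\,z(\bar g).
\]
Exchanging the two moves shows that $B_v$ is symmetric.
A function $z$ lies in $\ker B_v$ if and only if
\begin{equation}\label{Kernel}
\sum_{g\to f}\sgn(g\to f)\,z(\bar g)=0\quad\text{for every move $v\to g$.}
\end{equation}
We say that an edge is \emph{fixed} if $\eta\ne0$ and \emph{free} otherwise.

\begin{lemma}\label{Local}
The form $B_v$ is nonzero and hyperbolic.
Its kernel is defined by equations $z(g)=z(g')$ between free edges, together with one equation for each fixed edge $g$ at $v$, which expresses $z(g)$ as a linear combination of values on free edges.
\end{lemma}

\begin{proof}
Put $\xi(g)=\sgn(v\to g)z(g)$, so that $B_v(z)$ is the sum of $\xi(g)\xi(\bar g)$ over the paths from $v$.
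Let $\Sigma_i$ be the sum of $\xi$ over the moves from $v$ at $i$.
For a column $j$ of $T_i$, let $x_j$ and $y_j$ be the values of $\xi$ for lowering its top box and for raising its bottom box, when these moves are allowed.
Note that $x_j+y_j=0$ is an equation of the form $z(g)=z(g')$.

If two letters $i\ne i'$ have surplus one, then the moves at $i$ and $i'$ are independent, and
\[
B_v(z)=2\,\Sigma_i\Sigma_{i'}.
\]
Each factor either involves a fixed edge or has the form $x_j+y_j$.
In the remaining cases one letter $i$ has surplus two.

Suppose that $T_i$ meets $\kappa_i+2$ columns, so that it is a horizontal strip.
An ordered pair of edges at $v$ equals $(g,\bar g)$ for exactly one path, unless both edges mark the same box and that box is a whole row of $T_i$.
In that case there is no such path.
Summing over the columns $j$ of these isolated boxes, we get
\[
B_v(z)=\Sigma_i^2-\sum_j(x_j+y_j)^2.
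\]

Suppose that $T_i$ meets $\kappa_i+1$ columns.
Let $j$ be the column with two boxes, with $c$ above $c'$.
Every path marks a box of column $j$.
After lowering $c$, we may make any other move available at $v$.
We may also lower the right neighbor of $c$ if it is in $T_i$, and we may lower $c'$ if its left neighbor is not in $T_i$.
Let $q\in\{0,1,2\}$ be the number of these new moves.
After raising $c'$, the new moves are governed by the two complementary conditions, so there are $2-q$ of them.
With $\Sigma'=\Sigma_i-x_j-y_j$, which involves the fixed edge, we get
\begin{align*}
B_v(z)&=qx_j^2+(2-q)y_j^2+2x_jy_j+2(x_j+y_j)\Sigma'\\
&=(x_j+y_j)\big(qx_j+(2-q)y_j+2\Sigma'\big).
\end{align*}

Suppose finally that $T_i$ meets $\kappa_i$ columns.
Then no move may fix $i$ or empty a column.
If $T_i$ has a column $j$ with three boxes, then $B_v(z)=(x_j+y_j)^2$.
If it has a $2\times2$ square in columns $j$ and $j+1$, then $B_v(z)=(x_j+y_{j+1})^2$.
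Otherwise it has two columns $j$ and $j'$ with two boxes each, and $B_v(z)=2(x_j+y_j)(x_{j'}+y_{j'})$.

Each of these quadratic forms is hyperbolic.
In each case the linear forms in the final expression are independent, so the kernel is their common zero set.
\end{proof}

A mark is \emph{inner} if it is a box with an entry other than $\half$ and $m+\half$, and \emph{outer} otherwise.
An edge is inner or outer according to its mark.
To undo a move, we delete a unit from $\eta$ or round a marked box to an adjacent integer in $[m]$.
Thus an inner mark can be erased in two ways and an outer mark in one way.
The only restriction arises for a \emph{domino}, a face whose marks are adjacent boxes with equal entries, where the rounding must keep the filling weakly increasing.

An inner edge $g$ has two endpoints $g^-$ and $g^+$, obtained by rounding down and up.
Let $\Gamma$ be the graph formed by the vertices and the inner edges.
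For a function $u$ on the vertices, set $\delta u(g)=u(g^+)-u(g^-)$ on inner edges and $\delta u=0$ on outer edges.

Two edges are \emph{parallel} if they are obtained by erasing the same inner mark, in its two ways, from a face that is not a domino.
A domino with inner marks has exactly two edges, obtained by rounding its first box down or its second box up.
We declare these to be parallel as well.
A \emph{divisor} is a real function on the edges that vanishes on inner edges and takes equal values on parallel edges.
For divisors $b$ and $b'$, set
\[
b\cdot b'=\sum_vB_v(b,b')\quad\text{and}\quad\deg b=-\sum_{v\to g}\sgn(v\to g)\,n_g\,b(g).
\]
We write $b\equiv b'$ if $b-b'$ has product zero with every divisor.

\begin{lemma}\label{Bochner}
The following statements hold.
\begin{enumerate}\itemsep 5pt
\item If $b$ is a divisor and $y$ vanishes on outer edges, then $\sum_vB_v(y,b)=0$.
\item For any $u$, we have $\sum_vB_v(\delta u)\ge0$, with equality only if $\delta u$ takes equal values on parallel edges.
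\end{enumerate}
\end{lemma}

\begin{proof}
We group the paths according to their faces.
In (1), only faces with one inner and one outer mark contribute.
Such a face has one inner edge $g$, and it contributes two terms, from $g^-$ and $g^+$.
Their first moves have opposite signs and their opposite edges are parallel, so the terms cancel.

In (2), only faces with two inner marks contribute.
A domino has three vertices.
If $g$ and $g'$ are its edges, the vertices contribute $\delta u(g)^2$, $-2\,\delta u(g)\delta u(g')$, and $\delta u(g')^2$, with sum $(\delta u(g)-\delta u(g'))^2$.
Any other face has four vertices, indexed by the two directions of rounding.
If $u_{00},u_{01},u_{10},u_{11}$ are the values of $u$ there, the face contributes
\[
2\,(u_{00}-u_{01}-u_{10}+u_{11})^2.
\]
Up to sign, the expression in parentheses is the difference of $\delta u$ on either pair of parallel edges of the face.
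\end{proof}

Call a function $z$ on the edges \emph{flat} if it takes equal values on parallel edges and lies in the kernel of every $B_v$.
Its restriction to the outer edges is a divisor $z^{\mathrm{out}}$, and Lemma \ref{Bochner}(1) gives
\begin{equation}\label{FlatTrivial}
z^{\mathrm{out}}\equiv0.
\end{equation}

\begin{proposition}\label{Hodge}
Suppose that $\Gamma$ is connected, and let $b$ be a divisor of degree zero.
Then $b\cdot b\le0$, with equality only if $b=z^{\mathrm{out}}$ for a flat function $z$.
In particular, the product of divisors is hyperbolic.
\end{proposition}

\begin{proof}
Let $h_v(g)=\sgn(v\to g)$ for the edges $g$ at $v$, and let $h_v$ vanish elsewhere.
Then $B_v(h_v)$ is the number of paths from $v$, which is positive, and
\[
B_v(z,h_v)=\sum_{v\to g}\sgn(v\to g)\,n_g\,z(g).
\]
Hence $u\mapsto\big(B_v(\delta u,h_v)\big)_v$ is the Laplacian of $\Gamma$ with the positive edge weights $n_g$.
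Its image consists of the functions with sum zero.
Since $\sum_vB_v(b,h_v)=-\deg b=0$, we can choose $u$ so that $z=b+\delta u$ satisfies $B_v(z,h_v)=0$ for all $v$.
By Lemma \ref{Bochner}(1),
\[
b\cdot b=\sum_vB_v(z)-\sum_vB_v(\delta u).
\]
The right-hand side is nonpositive by Lemma \ref{Local}, \eqref{Primitive}, and Lemma \ref{Bochner}(2).
If it vanishes, then the same statements show that $z$ is flat.
\end{proof}

The next lemma is the source of nondegeneracy.

\begin{lemma}\label{Square}
If $z$ is flat, then there is a flat function $z'$ that agrees with $z^2$ on free edges.
\end{lemma}

\begin{proof}
A fixed edge has only one endpoint.
By Lemma \ref{Local}, the function $z^2$ on free edges therefore extends uniquely to a function $z'$ in the kernel of every $B_v$.
It takes equal values on parallel free edges.

Two parallel fixed edges come from a face obtained by fixing a letter in an inner edge $g$.
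Compare the equations \eqref{Kernel} for $z'$ and the two moves $g^\pm\to g$.
Both are sums over the same moves $g\to f$, with the same signs.
For each $f$, the opposite edges at $g^-$ and $g^+$ are parallel; if $f$ is a domino, they are $g$ and the other edge of $f$.
These opposite edges are free, except for the unique fixing move from $g$, which gives the two fixed edges in question.
Thus $z'$ agrees on those as well.
\end{proof}

We turn to the connectedness of $\Gamma$.
Let $\ell_j$ be the length of column $j$ of $\lambda/\nu$, for $1\le j\le\lambda_1+1$.
Call $A\subseteq[m]$ \emph{tight} if
\[
\sum_{i\in A}\kappa_i\ \ge\ \sum_j\min(\ell_j,|A|).
\]
The empty set is tight.
Let $\tau$ be the largest size of a tight set.

\begin{lemma}\label{Connected}
The following statements hold.
\begin{enumerate}\itemsep 5pt
\item Let $c$ be a corner of $\lambda$ in a column $j$ with $\ell_j>\tau$.
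Every component of $\Gamma$ has a vertex at which the entry of $c$ can be raised to $m+\half$.
\item If $\tau=0$, then $\Gamma$ has at most one component.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$.
For $m=1$ there is at most one vertex.
At that vertex $c$ can be raised unless $\ell_j=1$ and the shape meets exactly $\kappa_1$ columns.
In that case $\tau=1$, contrary to $\ell_j>\tau$.

Let $m\ge2$, and fix a component.
Rank the columns by the lexicographic order on the pairs $(\ell_j,j)$.
If $m$ has positive surplus at a vertex, then some entry $m$ can be lowered, by the lists of moves above, and then rounded down.
The component therefore has vertices at which $m$ has surplus zero.
At such a vertex, $T_m=\lambda/\rho$ is a horizontal strip occupying a set $S$ of $\kappa_m$ columns.
Choose the vertex so that the sum of the ranks in $S$ is as large as possible.

The vertices with this $T_m$ form a copy of the graph for $\rho/\nu$ and $(\kappa_1,\ldots,\kappa_{m-1})$.
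Let $A'$ be a largest tight set for these smaller data, and put $\tau'=|A'|$.
Applying (1) to them and rounding the entry $m-\half$ up, we find:
\begin{itemize}
\item[$(*)$] If $c'$ is a corner of $\rho$ whose column in $\rho/\nu$ is longer than $\tau'$, then our component has a vertex with $T_m=(\lambda/\rho)\cup\{c'\}$.
\end{itemize}
Let $k$ be the column of highest rank outside $S$.

Suppose first that $\ell_k\le\tau'$.
Then $\min(\ell_{j'},\tau'+1)$ equals $\min(\ell_{j'}-1,\tau')+1$ for $j'\in S$, and equals $\min(\ell_{j'},\tau')$ for $j'\notin S$.
Hence $A'\cup\{m\}$ is tight, and $\tau\ge\tau'+1$.
For $c$ and $j$ as in (1), it follows that $j\in S$ and $\ell_j-1>\tau'$.
The box $c'$ above $c$ is a corner of $\rho$.
Indeed, otherwise column $j+1$ of $\lambda$ would end in a box of $\rho$ next to $c'$, so that $j+1\notin S$ and $\ell_{j+1}\ge\ell_j-1>\ell_k$.
Now $c$ can be raised at the vertex given by $(*)$.

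Suppose next that $\ell_k>\tau'$.
The bottom box of column $k$ is a corner of $\rho$, since otherwise $k+1$ would be a column outside $S$ of higher rank.
By $(*)$, the component has a vertex $w$ at which $T_m$ is a horizontal strip occupying the columns $S\cup\{k\}$.
The box of this strip in the column of lowest rank is the left end of a row, because its left neighbor would lie in a column of still lower rank.
We may lower that box and round it down.
By the choice of $S$, the column of lowest rank must therefore be $k$.
Thus $S$ consists of the $\kappa_m$ columns of highest rank.
These are longer than $\tau'$, so $A'$ is also tight for $\lambda/\nu$, and $\tau\ge\tau'$.
Let $c$ and $j$ be as in (1).
If $j\in S$, then $c$ can be raised at $w$.
If $j\notin S$, then it can be raised at the vertex given by $(*)$ for $c'=c$.
This proves (1).

If $\tau=0$, then every component falls under the second case.
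All components then meet the copy of the smaller graph given by the $\kappa_m$ columns of highest rank.
For that copy $\tau'=0$, so it is connected by induction.
\end{proof}

Let $D_i$ be the indicator function of the edges with $\eta=e_i$.
For a corner $c$ of $\lambda$ lying in $\lambda/\nu$, let $C_c$ be the negative of the indicator function of the edges in which $c$ has entry $m+\half$.
These are divisors.
In a face every $T_i$ is a horizontal strip, so counting paths gives
\begin{equation}\label{Gram}
\begin{aligned}
D_i\cdot D_j&=M_{ij},& C_c\cdot C_{c'}&=K_{(\lambda-c-c')/\nu,\,\kappa}\quad\text{for $c\ne c'$},\\
C_c\cdot D_j&=K_{(\lambda-c)/\nu,\,\kappa+e_j},& C_c\cdot C_c&=\textstyle\sum_\sigma K_{\sigma/\nu,\,\kappa}.
\end{aligned}
\end{equation}
The last sum is over the partitions $\sigma\supseteq\nu$ obtained from $\lambda$ by removing $c$ and an adjacent box.
Let $G$ be the matrix of all the products \eqref{Gram}.

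\begin{lemma}\label{Reduction}
Suppose that no column of $\lambda/\nu$ is longer than $m$.
Then $G$ is hyperbolic.
If $M\ne0$ and $\tau>0$, then, up to reordering and deleting zero rows and columns, $M$ is a positive multiple of a matrix $M(\lambda/\rho,\kappa')$ in fewer variables.
\end{lemma}

\begin{proof}
We may assume that $G\ne0$.
If $\tau=0$, apply Lemma \ref{Connected} and Proposition \ref{Hodge}.
Otherwise, by the symmetry of Kostka numbers, we may assume that $[\tau]$ is tight.
We have $\tau<m$, because $|\kappa|<\sum_j\min(\ell_j,m)$.
Let $\rho/\nu$ consist of the top $\min(\ell_j,\tau)$ boxes of each column $j$.

In any tableau counted in \eqref{Gram}, the entries from $[\tau]$ lie in $\rho/\nu$.
By tightness, they fill $\rho/\nu$ and have weight exactly $(\kappa_1,\ldots,\kappa_\tau)$.
Hence the rows of $D_1,\ldots,D_\tau$ and of the $C_c$ with $c\in\rho$ vanish.
The rest of $G$ is $K_{\rho/\nu,(\kappa_1,\ldots,\kappa_\tau)}$ times the corresponding matrix for $\lambda/\rho$ and $\kappa'=(\kappa_{\tau+1},\ldots,\kappa_m)$.
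No column of $\lambda/\rho$ is longer than $m-\tau$, and we conclude by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(1)]
We may assume that $M\ne0$.
Then no column is longer than $m$, so $M$ is hyperbolic by Lemma \ref{Reduction}.
Its entries are nonnegative, so it has exactly one positive eigenvalue.
It remains to prove the assertion on linear independence.
By Lemma \ref{Reduction} and induction on $m$, we may assume that $\tau=0$.

We first choose the order of the variables.
Put $c_i=K_{\lambda/\nu,(1,\kappa+e_i)}$, a Kostka number in $m+1$ variables.
Replacing the leftmost entry $j$ of a tableau by $j-\half$ and using symmetry shows that $c_i\ge M_{ij}$.
So the $i$-th row of $M$ can be written as $c_iw_i$, where we take $w_i=0$ if $c_i=0$.
Choose $l\in\mathbb R^m$ so that the scalar products $r_i=\langle w_i,l\rangle$ satisfy $r_i=r_j$ only when $w_i=w_j$.
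Permuting the entries of $\kappa$ permutes all these data and preserves $\tau$.
We may therefore assume that
\[
r_1\le r_2\le\cdots\le r_m.
\]
We use the cells for this order.
The graph $\Gamma$ is connected by Lemma \ref{Connected}.

Let $a\in\ker M$, and put $b=\sum_ia_iD_i$ and $D=\sum_iD_i$.
Both $D\cdot D$ and $\deg D$ are positive.
If $b-tD$ has degree zero, then its square $t^2D\cdot D$ is nonpositive by Proposition \ref{Hodge}, so $t=0$.
Thus $\deg b=0$ and $b\cdot b=0$, and $b=z^{\mathrm{out}}$ for a flat function $z$.
Let $z'$ be given by Lemma \ref{Square}.
Both $z$ and $z'$ vanish on outer free edges.
By \eqref{FlatTrivial},
\[
b_1+\cdots+b_m\equiv0,
\]
where $b_i$ is the restriction of $z'$ to the edges with $\eta=e_i$.

We claim that $b_i\equiv t_iD_i$ for some real $t_i$.
The divisor $b_i$ is a linear combination of divisors $F$ that are indicator functions of subsets of the support of $D_i$.
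Suppose that $F$ and $F'=D_i-F$ are both nonzero, so that they have positive degrees.
A path that fixes $i$ twice has $\bar g=g$.
Hence $F\cdot F'=0$, while $F\cdot F$ and $F'\cdot F'$ are nonnegative.
The divisor $F/\deg F-F'/\deg F'$ thus has degree zero and nonnegative square.
It is equivalent to zero by Proposition \ref{Hodge} and \eqref{FlatTrivial}.
So $F$ is equivalent to a multiple of $D_i$, which proves the claim.

Let $H$ be the indicator function of the edges containing the entry $\half$.
It is a divisor, and $H\cdot D_i=c_i$.
For $0<k<m$, consider the faces $f$ containing the entries $\half$ and $k+\half$.
Let $g_f$ be the edge obtained from $f$ by rounding $\half$ up to $1$, and set
\[
Z_k=\sum_fz(g_f),\qquad W_k=\sum_fz(g_f)^2,\qquad Z_0=Z_m=W_0=W_m=0.
\]
Add the equations \eqref{Kernel} for $z'$ over all edges $g$ that contain the entry $\half$ and in which $i$ has surplus one.
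The raising moves contribute $W_i$, the lowering moves contribute $-W_{i-1}$, and the fixing moves contribute $-H\cdot b_i$.
The same computation applies to $z$, so
\[
t_ic_i=W_i-W_{i-1}\quad\text{and}\quad a_ic_i=Z_i-Z_{i-1}.
\]
Multiplying $\sum_it_iD_i\equiv0$ by $\sum_jl_jD_j$ now gives
\[
0=\sum_{i=1}^mt_ic_ir_i=\sum_{k=1}^{m-1}(r_k-r_{k+1})W_k.
\]
Every term on the right is nonpositive.
Whenever $r_k<r_{k+1}$, we conclude that $W_k=0$, and hence that $Z_k=0$.
Therefore the sum of $a_ic_i$ over any level set of $i\mapsto r_i$ is zero.

Suppose that $a$ is supported on a set of nonzero, pairwise nonproportional rows.
Each level set contains at most one of these rows, and $c_i>0$ for that row.
It follows that $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(2)]
Adding $(2,\ldots,2)$ to both $\lambda$ and $\kappa$ does not change $\widehat M$, so we assume that $\lambda_m\ge2$.
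Index the corners of $\lambda$ by their rows, and put $\beta_a=\lambda_a+m-a$.
We show that $\widehat M$ is the matrix of products of the divisors $D_1,\ldots,D_m$ and
\[
R=\sum_{\text{corners }a}\beta_aC_a-\sum_{i=1}^m(\kappa_i+1)D_i.
\]
The conclusion then follows from Lemma \ref{Reduction}.

For any $\gamma\in\mathbb Z^m$, let $s_\gamma=\det(x_i^{\gamma_a+m-a})/\Delta$, where $\Delta=\prod_{i<j}(x_i-x_j)$.
Write $\partial_i=\partial/\partial x_i$.
We have $\sum_i\partial_i\Delta=0$ and $\sum_ix_i^{-1}\partial_i\Delta=-\Delta\sum_{i<j}x_i^{-1}x_j^{-1}$.
Differentiating the determinant, we obtain
\begin{align}
\sum_i\partial_is_\gamma&=\sum_{a=1}^m(\gamma_a+m-a)\,s_{\gamma-e_a},\label{EulerOne}\\
\Big(\sum_ix_i^{-1}\partial_i-\sum_{i<j}x_i^{-1}x_j^{-1}\Big)s_\lambda&=\sum_{a=1}^m\beta_a\,s_{\lambda-2e_a}.\label{EulerTwo}
\end{align}
If $\gamma$ is weakly decreasing and $\gamma-e_a$ is not, then $s_{\gamma-e_a}=0$.

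The coefficient of $x^{\kappa+e_j}$ in \eqref{EulerOne} for $\gamma=\lambda$ reads
\[
\sum_i(\kappa_i+1)M_{ij}+M_{jj}=\sum_{\text{corners }a}\beta_a\,C_a\cdot D_j.
\]
In other words, $R\cdot D_j=M_{jj}$.

For a corner $b$, write $C_b\cdot C_b=h_b+v_b$, where $h_b$ and $v_b$ are the terms of \eqref{Gram} in which the two removed boxes lie in one row and in one column, respectively.
Absent terms are zero.
The coefficient of $x^\kappa$ in \eqref{EulerOne} for $\gamma=\lambda-e_b$ reads
\[
\sum_i(\kappa_i+1)\,D_i\cdot C_b=\sum_{\text{corners }a\ne b}\beta_a\,C_a\cdot C_b+(\beta_b-1)h_b+(\beta_b+1)v_b.
\]
Thus $R\cdot C_b=h_b-v_b$, and
\[
R\cdot R=\sum_b\beta_b(h_b-v_b)-\sum_i(\kappa_i+1)M_{ii}.
\]
Finally, $s_{\lambda-2e_a}$ vanishes if $\lambda_a=\lambda_{a+1}+1$.
If $\lambda_a=\lambda_{a+1}$, it equals $-s_{\lambda-e_a-e_{a+1}}$, which vanishes unless row $a+1$ has a corner.
The coefficient of $x^\kappa$ in \eqref{EulerTwo} therefore reads
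\[
\sum_i(\kappa_i+2)M_{ii}-\sum_{i<j}M_{ij}=\sum_b\big(\beta_bh_b-(\beta_b+1)v_b\big).
\]
The last two displays give $R\cdot R=\sum_iM_{ii}-\sum_{i<j}M_{ij}+\sum_bv_b=-\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Continuous}]
The support does not depend on $p>0$, and it is $\mathrm M$-convex \cite{ND,Zhang}.
Fix $\kappa$ with $M\ne0$, and let $J$ index one row from each proportionality class of nonzero rows.
There are a map $\pi:[m]\to J$ and numbers $t_i\ge0$ such that
\[
M_{ij}=t_it_jM_{\pi(i)\pi(j)}.
\]
So $M_J$ has the same rank as $M$, which is $|J|$ by Theorem \ref{Main}(1).
Being nonsingular, $M_J$ keeps its signature when its entries are raised to a power $p$ close to $1$.
The $p$-th power of the displayed identity then shows that $(M_{ij}^p)$ is hyperbolic.
There are finitely many $\kappa$, so some $p>1$ works for all of them.
\end{proof}

For Theorem \ref{Discrete}, we need to compare the multiplicities of nearby weights.

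\begin{lemma}\label{Harnack}
If $\mu$ is a weight of $\mathrm V(\lambda)$ and $\alpha$ is a root, then
\[
K_{\lambda,\mu+\alpha}\le(m-1)!\,K_{\lambda\mu}\quad\text{and}\quad K_{\lambda,\mu+s\alpha}\le(2s+1)^dK_{\lambda\mu}\ \text{ for all $s\ge1$.}
\]
\end{lemma}

\begin{proof}
Let $U$ be the enveloping algebra of $\mathfrak{gl}_m$, graded by weight.
Since $\mathrm V(\lambda)$ is irreducible, $\mathrm V(\lambda)_{\mu+s\alpha}=U_{s\alpha}\mathrm V(\lambda)_\mu$.
A monomial in the matrix units determines a directed multigraph on $[m]$, which is a union of an acyclic multigraph and directed cycles.
Cycles have weight zero, and reordering a monomial changes it by terms of lower degree.
By induction on the degree, $U_{s\alpha}$ is generated as a right $U_0$-module by one monomial for each acyclic multigraph of weight $s\alpha$.
Hence $K_{\lambda,\mu+s\alpha}/K_{\lambda\mu}$ is at most the number of these multigraphs.

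Each of them is a union of $s$ simple paths between two given vertices.
For $s=1$, there are at most $(m-1)!$ such paths.
In general, the multigraph is determined by its net flows on the $d$ edges outside a spanning tree of the complete graph, and these flows lie between $-s$ and $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Discrete}]
Let $\alpha=e_i-e_j$ and $\kappa=\mu-e_i-e_j$.
Since $\mu\pm\alpha$ are weights, $\kappa\in\mathbb N^m$ and $M_{ij}^2\ge M_{ii}M_{jj}>0$.
By Theorem \ref{Main}(2), the principal submatrix of $\widehat M$ on the indices $i,j,m+1$ has exactly one positive eigenvalue.
Its determinant is therefore nonnegative, which says that
\begin{equation}\label{ThreeByThree}
\omega\,(M_{ij}^2-M_{ii}M_{jj})\ \ge\ M_{ii}M_{jj}\,(M_{ii}+M_{jj}-2M_{ij}).
\end{equation}
Write $M_{ii}/M_{ij}=e^{y-t}$ and $M_{jj}/M_{ij}=e^{-y-t}$, where $t\ge0$.
For any $L\ge\omega/M_{ij}$, the inequality \eqref{ThreeByThree} gives
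\begin{equation}\label{Cosh}
\frac{y^2}{2}\ \le\ \cosh y-1\ \le\ (e^t-1)+\frac L2\,e^t(e^{2t}-1).
\end{equation}
The inequality \eqref{Power} is equivalent to $\cosh(py)\le e^{pt}$.
Since $\cosh(py)\le e^{p^2y^2/2}$, it suffices to show that $y^2/2\le t/p$.

For (1), put $C=(m-1)!$.
If $M_{kl}>0$, then $M_{kj}>0$, by \eqref{Primitive} with $h=e_j$ and $z=e_k$.
Two applications of Lemma \ref{Harnack} give $M_{kl}\le C^2M_{ij}$.
We may thus take $L=\binom m2C^2$.
The same lemma gives $|y|\le\log C$.
If $t\ge\half$, then $y^2/2\le C^2t\le Lt$.
If $t\le\half$, then \eqref{Cosh} gives $y^2/2\le2t+3Lt\le4Lt$.
This proves (1), because $4L\le2\,m!^2$.

For (2), suppose that $\mu$ is $(s+2)$-deep, and put $q=(2s+1)^{d/s}$.
Every $\mu'=\kappa+e_k+e_l$ is $s$-deep.
For any root $\alpha'$, log-concavity along $\alpha'$ and Lemma \ref{Harnack} give
\[
\frac{K_{\lambda,\mu'+\alpha'}}{K_{\lambda\mu'}}\le\Big(\frac{K_{\lambda\mu'}}{K_{\lambda,\mu'-s\alpha'}}\Big)^{1/s}\le q.
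\]
Hence $q^{-2}\le M_{kl}/M_{ij}\le q^2$ for all $k$ and $l$, and $t\le\log q$.
We may take $L=\binom m2q^2-mq^{-2}$.
As $s\to\infty$, we have $q\to1$ and $L\to\binom m2-m=d-1$.
Thus \eqref{Cosh} gives $y^2/2\le(d+o(1))\,t$, with an error depending only on $m$ and $s$.
This proves (2).

For (3), let $P$ be the Kostant partition function.
Recall that
\begin{equation}\label{Kostant}
K_{\lambda,\lambda-\gamma}=P(\gamma)\quad\text{if $\gamma_1+\cdots+\gamma_a\le\lambda_a-\lambda_{a+1}$ for all $a<m$,}
\end{equation}
because $\mathrm V(\lambda)$ agrees with the Verma module in these weights.
For $\alpha=e_1-e_m$, the function $k\mapsto P(k\alpha)$ is the Ehrhart polynomial of the polytope of unit flows on the complete acyclic graph, which has dimension $d$.
If $p>1/d$, then $P(k\alpha)^p$ grows faster than linearly, so it fails to be concave at some $k>s$.
When all the differences $\lambda_a-\lambda_{a+1}$ exceed $k+s$, the weight $\mu=\lambda-k\alpha$ is $s$-deep by \eqref{Kostant}, and it violates \eqref{Power}.
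\end{proof}

\begin{proof}[Proof of Corollary \ref{Minors}]
If $M_J$ is a nonzero principal submatrix, then \eqref{Primitive} with $h=\sum_{j\in J}e_j$ shows that $\ker M_J\subseteq\ker M$.
Suppose that the inequalities on the right hold.
Then $M_I\ne0$, and the rows of $M$ indexed by $I$ are nonzero and pairwise nonproportional.
By Theorem \ref{Main}(1), $M_I$ is nonsingular with one positive eigenvalue, which gives the sign of its determinant.

Conversely, the $2\times2$ principal minors of $M$ are nonpositive.
Suppose that $\det M_J=0$ for a two-element set $J\subseteq I$.
If $M_J\ne0$, then $M_I$ is singular because $\ker M_J\subseteq\ker M$.
If $M_J=0$, then $M_I$ is singular because a nondegenerate hyperbolic form has no totally isotropic plane.
\end{proof}

The following family comes as close to violating Theorem \ref{Main} as integer matrices can.

\begin{example}
Let $m=4$, $\lambda=(2k,2k,0,0)$, and $\kappa=(k-1,k-1,k,k)$ with $k\ge1$.
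Counting Gelfand--Tsetlin patterns gives $K_{(n,n,0,0),\mu}=1+\min_i\min(\mu_i,n-\mu_i)$ for every weight $\mu$.
Hence $\omega=(6k+1)-(4k-2)-(2k+1)=2$, and
\[
\widehat M=\begin{pmatrix}
k&k+1&k&k&k\\
k+1&k&k&k&k\\
k&k&k-1&k&k-1\\
k&k&k&k-1&k-1\\
k&k&k-1&k-1&-2
\end{pmatrix}.
\]
Here $\det M=-1$ for every $k$, and $(k,k,-k-1,-k-1,1)$ lies in the kernel of $\widehat M$.
\end{example}

\section{Sharpness of the inequalities}\label{SectionSharp}

\subsection{The last entry of the bordered matrix}\label{SectionCorner}

Theorem \ref{Main}(2) is tight throughout the range in which weight multiplicities are values of the Kostant partition function.

\begin{proposition}
Fix $\gamma\in\mathbb Z^m$ with coordinate sum $2$.
Let $\lambda_m$ and all the differences $\lambda_a-\lambda_{a+1}$ be sufficiently large, and let $\kappa=\lambda-\gamma$.
If $M\ne0$, then any increase of the entry $-\omega$ gives $\widehat M$ a second positive eigenvalue.
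\end{proposition}

\begin{proof}
By \eqref{Gram} and \eqref{Kostant}, the products $C_a\cdot C_b$, $C_a\cdot D_b$, and $D_a\cdot D_b$ all equal $P(\gamma-e_a-e_b)$.
The formula for $R$ then shows that $\widehat M$ has a kernel vector with last coordinate $1$.
After increasing $-\omega$ by $\varepsilon>0$, the form becomes isomorphic to $M\oplus(\varepsilon)$.
\end{proof}

\subsection{Proportional rows}

For Schur polynomials, the number $r$ in Theorem \ref{Main}(1) can be found without computing any Kostka number.
Let $i\ne j$ and $\kappa_i\ge\kappa_j$.
By the Jacobi--Trudi identity,
\[
M_{ij}-M_{ii}=K_{\lambda/(\kappa_i+1,\kappa_j+1),\,\kappa'},
\]
where $\kappa'$ is $\kappa$ with its entries $i$ and $j$ deleted, and the right-hand side is zero if the skew shape is undefined.
Since $M_{jj}\ge M_{ii}$, the inequality \eqref{ThreeByThree} shows that $M_{ij}^2=M_{ii}M_{jj}$ exactly when this number vanishes.
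By Corollary \ref{Minors}, the rank of $M$ is therefore determined by supports of skew Schur polynomials.
These are given by linear inequalities involving the column lengths \cite[Proposition 3.1]{McNamara}.

\subsection{Exponents larger than one}

The exponent in Theorem \ref{Continuous} must depend on the number of variables, even for a fixed shape.

\begin{example}\label{TwoByTwo}
Let $\lambda=(2,2)$, $m\ge4$, and $\kappa=(1,1,0,\ldots,0)$.
On the vectors $e_1+e_2$ and $e_3+\cdots+e_m$, the form $(M_{ij}^p)$ has the matrix
\[
\begin{pmatrix}2&2(m-2)\\2(m-2)&(m-2)\big(1+(m-3)2^p\big)\end{pmatrix}.
\]
It is positive definite as soon as $2^p>2+\frac1{m-3}$.
\end{example}

\begin{question}
Can the exponent $p>1$ in Theorem \ref{Continuous} be chosen to depend only on $m$?
\end{question}

\subsection{The critical exponent}

Theorem \ref{Discrete} leaves open the endpoint $p=1/d$.
Near the boundary of the weight polytope, it gives a much smaller exponent, because there $\omega$ can be much larger than $(d-1)M_{ij}$.

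\begin{question}
Does \eqref{Power} hold with $p=1/\binom{m-1}{2}$ for all $\lambda$ and $\mu$?
\end{question}

The answer is yes for $m=3$.
In that case the Gelfand--Tsetlin polytope is a lattice segment, and $K_{\lambda\mu}$ is a minimum of affine functions of $\mu$ on its support.

\end{document}
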